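\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\uv}[1]{\hat{\mathbf{#1}}}
\newcommand{\dt}{\cdot\bm{\tau}}

\title{Berry phase for spin--1/2 particles of arbitrary mass\\
in a spacetime with arbitrary axial torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berry phase of a Dirac particle of mass $m$ and momentum $\vb p$ in a flat spacetime with torsion is studied, with no restriction on the size or direction of the torsion pseudo--vector $S^\mu$. For constant torsion it is shown that, apart from countably many values of $|\vb p|$, there is a free state which evolves cyclically if and only if $m\,S^0\,(S^\mu S_\mu)\,\vb p\times\vb S=0$. The phase is found in closed form in all these cases. In particular, a polarized medium at rest gives a Berry phase for every mass and every direction of motion, contrary to an earlier conclusion. The corresponding criterion and phase are obtained for a particle crossing a slab. For slowly varying torsion, the phase of a massive particle is reduced to an explicit line integral, and the Chern numbers are determined.
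\end{abstract}
\begin{center}
{\bf PACS:} 04.50.Kd, 03.65.Vf, 03.65.Pm
\end{center}

\section{Introduction}
A Riemann--Cartan spacetime $U^4$ carries torsion in addition to its metric. A minimally coupled Dirac field feels only the axial part $S^\mu$ of the torsion, and in Einstein--Cartan--Dirac (ECD) theory this part is proportional to the axial current of the surrounding matter \cite{hehl,shapiro} (see appendix \ref{ecd}). Torsion therefore changes the phase of a fermion which moves through polarized matter. A part of this change is geometric, both in adiabatic \cite{berry} and in general cyclic \cite{aa} evolution. We call it the Berry phase in both cases.

Berry phases due to torsion were considered in \cite{cls,cl}. The work closest to ours is that of Alimohammadi and Shariati \cite{as}, who followed a free Dirac state in a polarized medium at rest. They concluded that a Berry phase occurs only for a massless particle moving at right angles to the polarization, and they calculated it in that case. In \cite{as2} they studied the reflection of massless neutrinos from such a medium. The geometric phase around a cosmic dislocation was obtained in \cite{bfn}.

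The same Dirac equation occurs in the theory of Lorentz violation, where its dispersion relation and its solvable special cases are well known \cite{ck}. It also describes neutrinos in moving or polarized matter, where the spin precession \cite{stud} and the stationary spin states \cite{alm} have been found. Recent work on neutrino mixing in torsion backgrounds \cite{serao} uses special orientations, or neglects spin flips. Kosteleck\'y, Lehnert, Schreck and Seradjeh \cite{klss} have calculated the adiabatic phases and Chern numbers in momentum space for an axial background, in the massless limit. We know of no exact treatment of the problem of \cite{as} for a massive particle or for a general $S^\mu$. Both are needed, since neutrinos have mass and a moving medium generally has $S^0\neq0$.

In this paper we solve that problem for every mass, every constant $S^\mu$ and every initial spin.\footnote{As in \cite{as}, the metric is $\eta_{\mu\nu}={\rm diag}(1,-1,-1,-1)$, the torsion is an external field, and the states are plane waves of the one--particle Dirac equation. We put $\hbar=c=1$. All phases are understood modulo $2\pi$.} Section \ref{dirac} brings the Hamiltonian to a normal form. Section \ref{evol} uses it to find all cyclic states and their phases. Neither of the two restrictions of \cite{as} turns out to be necessary. Section \ref{slab} does the same for a particle which crosses a layer of matter. Section \ref{adia} treats a massive particle in time--dependent torsion, and section \ref{size} gives orders of magnitude.

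\section{Dirac Hamiltonian in $U^4$}\label{dirac}
We absorb the coupling into $b^\mu=(b_0,\vb b):=-S^\mu/8$, and write $K:=|\vb b|$ and $b\cdot b:=b_0^2-K^2$. For momentum $\vb p\neq0$ the Hamiltonian is $H=H_0+H_1$, with
\begin{equation}\label{H}
H_0=\gamma_5\,\bm\Sigma\cdot\vb p+m\gamma^0,\qquad
H_1=-b_0\gamma_5+\bm\Sigma\cdot\vb b .
\end{equation}
In the chiral representation $\gamma_5={\rm diag}(-1,1)$, $\bm\Sigma={\rm diag}(\bm\sigma,\bm\sigma)$, and $\gamma^0$ exchanges the two chiralities. The background of \cite{as} is $b_0=0$. We choose the axes so that
\[
\vb p=p\,\uv z,\qquad \vb b=b_1\uv x+b_3\uv z,\qquad b_1=K\sin\varphi\ge0,\qquad b_3=K\cos\varphi ,
\]
and put $\varepsilon:=\sqrt{p^2+m^2}$, $v:=p/\varepsilon$ and $\mu:=m/\varepsilon$.

Consider the Hermitian matrices
\[
X:=\gamma_5\Sigma_3,\qquad Y:=\gamma^0,\qquad \tau_3:=\Sigma_3,\qquad \tau_1:=\gamma^0\Sigma_1 .
\]
Each has unit square. $X$ anticommutes with $Y$, $\tau_1$ anticommutes with $\tau_3$, and the first pair commutes with the second. In terms of them,
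\begin{equation}\label{HXY}
H=pX+mY-b_0X\tau_3+b_3\tau_3+b_1Y\tau_1 .
\end{equation}
The pair $\rho_3:=vX+\mu Y=H_0/\varepsilon$ and $\rho_1:=vY-\mu X$ obeys the same relations as $X$ and $Y$. So there is an orthonormal basis, of the Foldy--Wouthuysen type \cite{fw}, in which the $\rho$'s are Pauli matrices acting on $2\times2$ blocks and the $\tau$'s are Pauli matrices acting inside each block. Substituting $X=v\rho_3-\mu\rho_1$ and $Y=\mu\rho_3+v\rho_1$, we find
\begin{equation}\label{block}
H=\begin{pmatrix}\varepsilon+\vb a\dt&\vb w\dt\\ \vb w\dt&-\varepsilon+\vb a'\dt\end{pmatrix},
\end{equation}
where, listing the $x$ and $z$ components,
\begin{equation}
\vb a=(\mu b_1,\;b_3-vb_0),\quad \vb a'=(-\mu b_1,\;b_3+vb_0),\quad \vb w=(vb_1,\;\mu b_0).
\end{equation}
The upper block contains the free states of positive energy, and $\tau_3$ is their helicity. For $m>0$, $\bm\tau/2$ is their spin in the rest frame, and $\vb a/\mu$ is the spatial part of $b^\mu$ in that frame. The two blocks are coupled with the strength
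\begin{equation}\label{w}
w:=|\vb w|=\frac{\sqrt{m^2b_0^2+|\vb p\times\vb b|^2}}{\varepsilon}.
\end{equation}

Suppose that $w\neq0$, and introduce the orthonormal vectors $\vb e:=\vb w/w$ and $\vb f:=(\mu b_0,-vb_1)/w$. Using $\mu^2+v^2=1$, we have
\begin{align*}
w\,\vb a\cdot\vb e&=\mu b_0b_3-\mu v(b_0^2-b_1^2),& w\,\vb a\cdot\vb f&=b_0b_1-vb_1b_3,\\
w\,\vb a'\cdot\vb e&=\mu b_0b_3+\mu v(b_0^2-b_1^2),& w\,\vb a'\cdot\vb f&=-b_0b_1-vb_1b_3 .
\end{align*}
Now conjugate (\ref{block}) by the unitary matrix ${\rm diag}(1,\vb e\dt)$. This replaces the off--diagonal blocks by $w$ and reverses the $\vb f$ component of $\vb a'$. The result is the normal form
\begin{equation}\label{normal}
H=\begin{pmatrix}\varepsilon+(\vb g+\vb d)\dt&w\\ w&-\varepsilon+(\vb g-\vb d)\dt\end{pmatrix},
\end{equation}
where $\vb g+\vb d=\vb a$ and
\begin{equation}\label{gd}
\vb g=\frac{b_0}{w}\,(\mu b_3\,\vb e+b_1\vb f),\qquad
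\vb d=-\frac{v}{w}\left[\mu(b_0^2-b_1^2)\,\vb e+b_1b_3\,\vb f\right].
\end{equation}
Our classification rests on the fact that the cross product of these vectors factorizes:
\begin{equation}\label{cross}
\vb g\times\vb d=\frac{\mu v}{w^2}\;b_0\,b_1\,(b\cdot b)\;\vb e\times\vb f .
\end{equation}

\section{Cyclic states and their Berry phases}\label{evol}
The problem is the following. At $t=0$ the particle is in a normalized eigenstate of $H_0$ with positive energy, $\ket{\psi(0)}=(\chi,0)^{\rm t}$, where $\chi$ is any two--spinor. It then evolves with $H$. The state is cyclic if $\ket{\psi(T)}=e^{i\Phi}\ket{\psi(0)}$ for some $T>0$, and its Berry phase is then \cite{aa}
\begin{equation}
\beta=\Phi+i\int_0^T{\rm d}t\,\bra{\psi(t)}\frac{\rm d}{{\rm d}t}\ket{\psi(t)}=\Phi+T\av H .
\end{equation}
Whether this happens depends on the number of distinct energies which actually occur in $\ket{\psi(0)}$.

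If there is only one, the state is stationary and $\beta=0$.

If there are two, say $\bar E\pm\Omega$ with $\Omega>0$, the state is always cyclic. Its first return is at $T=\pi/\Omega$, with $\Phi=-\bar ET-\pi$, so that
\begin{equation}\label{two}
\beta=\pi\left(\frac{\av H-\bar E}{\Omega}-1\right).
\end{equation}
Since $|\av H-\bar E|<\Omega$, this phase is never a multiple of $2\pi$.

If there are three or four, the state is cyclic exactly when they have the form $E_j=E_1+2\pi n_j/T$ with integers $n_j$. In that case $\beta=2\pi\sum_jn_jW_j$, where $W_j$ is the probability of $E_j$. We call $p$ \emph{resonant} if $H$ has three distinct eigenvalues with commensurate differences. At a resonant $p$ a cyclic state does exist, because $\chi$ can be chosen to make $\ket{\psi(0)}$ orthogonal to the fourth eigenvector. But appendix \ref{count} shows that, for given $m$, $b_0$, $K$ and $\varphi$, only countably many values of $p$ are resonant.

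It remains to find all initial states with at most two energies. If $w=0$, that is if $b_1=mb_0=0$, the upper block of (\ref{block}) decouples and every $\chi$ qualifies. The spin then precesses about $\vb a$, and for $\vb a\neq0$ eq.~(\ref{two}) gives the familiar value $\beta=\pi(\av{\uv a\dt}-1)$.

Let $w\neq0$, so that $\ket{\psi(0)}$ is not stationary. It contains just two energies if and only if $[(H-\bar E)^2-\Omega^2]\ket{\psi(0)}=0$ for some $\bar E$ and $\Omega$. By (\ref{normal}), the lower and upper components of this equation are
\begin{align}
2w\,(\vb g\dt-\bar E)\,\chi&=0,\label{low}\\
\left[(\varepsilon-\bar E)^2+|\vb a|^2+w^2-\Omega^2+2(\varepsilon-\bar E)\,\vb a\dt\right]\chi&=0.\label{up}
\end{align}
The first says that $\chi$ is an eigenvector of $\vb g\dt$ with eigenvalue $\bar E$. The second can then be satisfied in exactly two ways: either $\chi$ is also an eigenvector of $\vb a\dt$, or $\bar E=\varepsilon$.

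In the first alternative $\chi$ is a common eigenvector of $\vb g\dt$ and $\vb d\dt$. Such a spinor exists if and only if $\vb g\times\vb d=0$, which by (\ref{cross}) means
\begin{equation}\label{crit}
m\,b_0\,(b\cdot b)\;\vb p\times\vb b=0 .
\end{equation}

The second alternative requires $|\vb g|=\varepsilon$. It gives no further states when (\ref{crit}) holds, since then an eigenvector of $\vb g\dt\neq0$ is also one of $\vb d\dt$. When (\ref{crit}) fails, $m$, $b_0$ and $b_1$ are nonzero, and $|\vb g|=\varepsilon$ reads
\begin{equation}\label{pstar}
b_0^2\left(\frac{m^2b_3^2}{p^2+m^2}+b_1^2-m^2\right)=p^2b_1^2 .
\end{equation}
The left side starts from $b_0^2(K^2-m^2)$ at $p=0$ and does not increase. The right side increases from $0$ to $\infty$. Hence there is no positive root if $K\le m$, and exactly one, $p_*$, if $K>m$. At $p_*$ the spin is along $\vb g$, and the phase is (\ref{two}) with $\av H-\bar E=\vb a\cdot\vb g/\varepsilon$ and $\Omega^2=|\vb a|^2+w^2$.

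We have proved the following. \emph{A cyclic initial state exists if and only if (\ref{crit}) holds, or $p=p_*$, or $p$ is resonant. Thus there are cyclic states at every momentum if (\ref{crit}) holds, and at only countably many momenta if it does not.}

Let us calculate the phase when (\ref{crit}) holds and $w\neq0$. The spin is along $\pm\vb a$ whenever $\vb a\neq0$. This axis, the direction of the background in the rest frame of the particle, is familiar from the stationary states of \cite{alm}. Let $\vb d\dt\,\chi=\lambda\chi$, so that $\lambda=\pm|\vb d|$. Then $\av H-\bar E=\varepsilon+\lambda$, and (\ref{up}) gives $\Omega^2=(\varepsilon+\lambda)^2+w^2$. Therefore
\begin{equation}\label{master}
\beta=\pi\left(\frac{\varepsilon+\lambda}{\sqrt{(\varepsilon+\lambda)^2+w^2}}-1\right),\qquad
T=\frac{\pi}{\sqrt{(\varepsilon+\lambda)^2+w^2}} .
\end{equation}
Condition (\ref{crit}) is met in the following four cases.
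\begin{enumerate}
\item $b_0=0$, as for a polarized medium at rest, with any mass and angle. Here $\vb g=0$ and $\vb d=\vb a$. With $R:=\sqrt{m^2+p^2\cos^2\varphi}$ we have $|\vb d|=KR/\varepsilon$, and
\begin{equation}\label{rest}
\beta_\pm=\pi\left(\frac{\varepsilon^2\pm KR}{\varepsilon E_\pm}-1\right),\qquad
E_\pm:=\sqrt{\varepsilon^2+K^2\pm2KR}.
\end{equation}
\item $m=0$, with any $b^\mu$. Here $\vb g=-b_0\uv z$ and $\vb d=b_3\uv z$. For helicity $\pm$,
\begin{equation}\label{massless}
\beta_\pm=\pi\left(\frac{p\pm K\cos\varphi}{|\vb p\pm\vb b|}-1\right).
\end{equation}
\item $\vb p\times\vb b=0$, which includes purely timelike torsion. Here $\vb g=b_3\uv z$ and $\vb d=-vb_0\uv z$. For helicity $\pm$,
\begin{equation}
\beta_\pm=\pi\left(\frac{\varepsilon^2\mp pb_0}{\varepsilon\sqrt{m^2+(p\mp b_0)^2}}-1\right).
\end{equation}
\item $b\cdot b=0$, that is null torsion, with any mass and angle. Here $w^2=\mu^2b_3^2+b_1^2$, so $\vb u:=(\mu b_3\vb e+b_1\vb f)/w$ is a unit vector, and $\vb g=b_0\vb u$, $\vb d=-vb_3\vb u$. For spin along $\pm\vb u$,
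\begin{equation}
\beta_\pm=\pi\left(\frac{\varepsilon^2\mp\vb p\cdot\vb b}{\varepsilon\sqrt{m^2+|\vb p\mp\vb b|^2}}-1\right).
\end{equation}
\end{enumerate}

For $m=0$ and $\varphi=\pi/2$, eq.~(\ref{rest}) becomes $\pi(p/\sqrt{p^2+K^2}-1)$, the phase found in \cite{as}. The other cases were missed there because the phase factors of all four levels were required to coincide at time $T$. This is sufficient, but it is not necessary when some levels are absent from the state. Indeed, by (\ref{massless}), the left--handed massless state used in \cite{as} is cyclic at every angle. What distinguishes the configuration of \cite{as} is that $\vb g=\vb d=0$, so that \emph{every} spin state is cyclic. For $mb_1\neq0$ the helicity states are indeed not cyclic at generic momenta, but the states polarized along $\pm\vb a$ in cases 1 and 4 are.

A state which is not cyclic still has a geometric phase in the sense of \cite{sb}, namely $\beta(t)=\arg A(t)$ with $A(t):=e^{i\av Ht}\langle\psi(0)\ket{\psi(t)}$. For weak torsion it can be found for all $b^\mu$ and $\chi$. Put $\eta:=(|b_0|+K)/\varepsilon$ and $V:=H_1-\av{H_1}$, so that $\|V\|\le2\eta\varepsilon$ and $A(t)=\av{e^{iH_0t}e^{-i(H_0+V)t}}$. In the Dyson expansion of $A$ the first--order term vanishes. By (\ref{block}),
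\[
\av{Ve^{-i(H_0-\varepsilon)s}V}=\zeta+w^2e^{2i\varepsilon s},\qquad \zeta:=|\vb a|^2-\av{\vb a\dt}^2 .
\]
At $T=\pi/\varepsilon$ we therefore have
\[
A(T)=1-\int_0^T\!{\rm d}t\int_0^t\!{\rm d}s\,(\zeta+w^2e^{2i\varepsilon s})+r
=1-\frac{\pi^2\zeta}{2\varepsilon^2}-\frac{i\pi w^2}{2\varepsilon^2}+r ,
\]
where $|r|\le(\|V\|T)^3/6\le(2\pi\eta)^3/6$. It follows that, uniformly in all the parameters and in the spin,
\begin{equation}\label{weak}
\beta(\pi/\varepsilon)=-\frac{\pi}{2}\,\frac{m^2b_0^2+|\vb p\times\vb b|^2}{(p^2+m^2)^2}+O(\eta^3).
\end{equation}
This agrees with the expansion of (\ref{master}) in the four cyclic cases.

\section{Passage through a slab and its Berry phase}\label{slab}
Section \ref{evol} describes a particle created inside the medium. A particle which enters from outside keeps its energy rather than its momentum, and it may be reflected \cite{as2}. So let $b^\mu$ be constant for $0<z<L$ and zero elsewhere. A boost parallel to the slab makes the incidence normal, and all components below refer to that frame. The energy is $E>m$, and $q:=\sqrt{E^2-m^2}$ is the momentum outside. The spinor is continuous, and by (\ref{HXY}) it obeys inside the slab
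\begin{equation}\label{G}
-i\partial_z\psi=G\psi,\qquad G=EX+mZ+b_0\tau_3-b_3X\tau_3+b_1Z\tau_1,
\end{equation}
where $Z:=YX$. Since $XG$ is Hermitian, the current $\psi^\dagger X\psi$ and the quantity $\psi^\dagger XG\psi$ are independent of $z$.

We call the passage cyclic if $\psi(0)$ is a free forward--moving spinor of unit current and $\psi(L)=e^{i\Phi}\psi(0)$. This says that the particle is transmitted with probability one and with its spin unchanged. Following the usual extension to non--Hermitian generators \cite{gw}, we define
\begin{equation}\label{bslab}
\beta:=\Phi+i\int_0^L{\rm d}z\,\psi^\dagger X\partial_z\psi=\Phi-L\,\psi^\dagger XG\psi .
\end{equation}
The first expression is invariant under $z$--dependent changes of phase and under reparametrization.

Put $\tilde v:=E/q=\cosh\theta$ and $\tilde\mu:=m/q=\sinh\theta$. The matrix $\Lambda:=e^{\theta Y/2}$ preserves the current, and
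\[
\Lambda^{-1}X\Lambda=\tilde vX-\tilde\mu Z,\qquad \Lambda^{-1}Z\Lambda=\tilde vZ-\tilde\mu X .
\]
In a basis where $X={\rm diag}(1,-1)$ and $Y$ exchanges the blocks, we get
\[
\Lambda^{-1}G\Lambda=\begin{pmatrix}q+\tilde{\vb a}\dt&-\tilde{\vb w}\dt\\ \tilde{\vb w}\dt&-q+\tilde{\vb a}'\dt\end{pmatrix},
\]
with
\[
\tilde{\vb a}=(-\tilde\mu b_1,\;b_0-\tilde vb_3),\quad
\tilde{\vb a}'=(\tilde\mu b_1,\;b_0+\tilde vb_3),\quad
\tilde{\vb w}=(\tilde vb_1,\;\tilde\mu b_3).
\]
The incident spinor is again $(\chi,0)^{\rm t}$. If $\tilde w:=|\tilde{\vb w}|$ vanishes, there is no reflection and the helicity states cross any slab with $\beta=0$. Otherwise we repeat the step leading to (\ref{normal}), with $\tilde{\vb e}=\tilde{\vb w}/\tilde w$, $\tilde{\vb f}=(\tilde\mu b_3,-\tilde vb_1)/\tilde w$ and $\tilde v^2-\tilde\mu^2=1$. The generator becomes
\begin{equation}\label{Gnormal}
\begin{pmatrix}q+(\tilde{\vb g}+\tilde{\vb d})\dt&-\tilde w\\ \tilde w&-q+(\tilde{\vb g}-\tilde{\vb d})\dt\end{pmatrix},
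\end{equation}
where
\[
\tilde{\vb g}=\frac{b_3}{\tilde w}(\tilde\mu b_0\,\tilde{\vb e}+b_1\tilde{\vb f}),\qquad
\tilde{\vb d}=-\frac{\tilde v}{\tilde w}(\tilde\mu K^2\,\tilde{\vb e}+b_0b_1\tilde{\vb f}),
\]
and hence
\[
\tilde{\vb g}\times\tilde{\vb d}=-\frac{\tilde\mu\tilde v}{\tilde w^2}\;b_3\,b_1\,(b\cdot b)\;\tilde{\vb e}\times\tilde{\vb f}.
\]

The function $e^{ikL}-e^{i\Phi}$ of $k$ has only simple real zeros. So in a cyclic passage $\psi(0)$ is a sum of eigenvectors of $G$, whose eigenvalues are real and differ by multiples of $2\pi/L$. By appendix \ref{count}, three such eigenvalues occur only for countably many $E$. If there are just two, $\bar k\pm\kappa$, we obtain (\ref{low}) and (\ref{up}) for the vectors with tildes, with $\varepsilon,\bar E,\Omega,w^2$ replaced by $q,\bar k,\kappa,-\tilde w^2$. Therefore either $\tilde{\vb g}\times\tilde{\vb d}=0$ or $|\tilde{\vb g}|=q$. If the cross product is nonzero then $b_1\neq0$, and the second condition,
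\[
b_3^2(m^2b_0^2+q^2b_1^2)=q^2(E^2b_1^2+m^2b_3^2),
\]
is a quadratic equation for $q^2$. Thus, apart from countably many energies, a cyclic passage requires
\begin{equation}\label{critslab}
m\,b_3\,b_1\,(b\cdot b)=0 .
\end{equation}

Conversely, let (\ref{critslab}) hold, and let $\chi$ be a common eigenvector of $\tilde{\vb g}\dt$ and $\tilde{\vb d}\dt$, with eigenvalues $\bar k$ and $\pm|\tilde{\vb d}|$. Put $\Delta:=q\pm|\tilde{\vb d}|$. On the span of $(\chi,0)^{\rm t}$ and $(0,\chi)^{\rm t}$, the matrix (\ref{Gnormal}) has the eigenvalues $\bar k\pm\kappa$, with $\kappa^2=\Delta^2-\tilde w^2$. So this state is cyclic for some $L$ if and only if $\Delta^2>\tilde w^2$, which is true at all sufficiently high energies. The smallest thickness is $L=\pi/\kappa$, for which $\Phi=\bar kL+\pi$. Since $\psi^\dagger XG\psi=\bar k+\Delta$,
\begin{equation}\label{slabphase}
\beta=\pi\left(1-\frac{\Delta}{\sqrt{\Delta^2-\tilde w^2}}\right).
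\end{equation}
By (\ref{bslab}), this is the amount by which the transmission phase exceeds its eikonal value $L(q+\av{\tilde{\vb a}\dt})$. For example, a slab at rest polarized in its own plane ($b_0=b_3=0$) gives
\begin{equation}\label{inplane}
\beta_\pm=\pi\left(1-\frac{q^2\pm mK}{q\sqrt{E^2-(m\mp K)^2}}\right)=-\frac{\pi}{2}\,\frac{E^2K^2}{q^4}+O(K^3).
\end{equation}

The criteria (\ref{crit}) and (\ref{critslab}) have a common covariant form. If $n^\mu$ is the normal to the hyperplane $t=0$ or $z=0$ on which the free state is given, and $P^\mu$ is the four--momentum of that state, both read
\begin{equation}
m\,(n\cdot b)\,(b\cdot b)\,\epsilon^{\mu\nu\rho\sigma}n_\nu P_\rho b_\sigma=0 .
\end{equation}

\section{Time--dependent torsion and its Berry phase}\label{adia}
We now let a homogeneous $b^\mu$, and possibly $\vb p$, go slowly around a closed loop, and ask for the adiabatic phase \cite{berry} of each level of $H$. For $m=0$ the Hamiltonian splits into two Weyl Hamiltonians, as in \cite{klss}. We therefore take $m>0$.

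First we locate the degeneracies. Let $E$ be an eigenvalue of (\ref{H}), and now let $P^\mu=(E,\vb p)$. The left--handed part $\psi_L$ of an eigenvector determines its right--handed part, and satisfies $M\psi_L=m^2\psi_L$, where
\begin{align*}
M&=[E+b_0-\bm\sigma\cdot(\vb p+\vb b)]\,[E-b_0+\bm\sigma\cdot(\vb p-\vb b)]\\
&=P\cdot P-b\cdot b+2\,\bm\sigma\cdot(b_0\vb p-E\vb b+i\,\vb p\times\vb b).
\end{align*}
A degenerate level would require $M=m^2$ as a matrix. So \emph{all four levels are simple whenever $\vb p\times\vb b\neq0$.} They are the roots of the known quartic \cite{ck}
\begin{equation}\label{quartic}
\det(M-m^2)=N^2-4(P\cdot b)^2+4m^2\,b\cdot b=0,
\end{equation}
where $N:=P\cdot P+b\cdot b-m^2$. Differentiating (\ref{quartic}) and using the Hellmann--Feynman theorem, we get
\begin{equation}\label{spin}
\av{\bm\Sigma}=\frac{\partial E}{\partial\vb b}=\frac{(N+2m^2)\,\vb b-2(P\cdot b)\,\vb p}{NE-2(P\cdot b)\,b_0}.
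\end{equation}
The denominator is one quarter of the $E$--derivative of the quartic, so it does not vanish at a simple level.

The Berry phase of a rigid rotation is known to be given by the mean angular momentum \cite{ast}. In our problem this remains true even when the lengths of the vectors and the angle between them change. To see this, take any loop on which $\vb p\times\vb b\neq0$, and let $\uv n$ be the unit vector along $\vb p\times\vb b$. In the moving frame $(\uv n\times\uv p,\uv n,\uv p)$, the Hamiltonian (\ref{H}) is a real symmetric matrix with simple spectrum. It depends on $(p,b_0,b_1,b_3)$, which range over the convex set $p>0$, $b_1>0$. Hence each level has a smooth, single--valued, real unit eigenvector $\xi$ on this set. Reality gives $\xi^{\rm t}{\rm d}\xi=0$ and $\xi^{\rm t}\Sigma_2\xi=0$; the latter means $\av{\bm\Sigma}\cdot\uv n=0$.

In the fixed frame the eigenvector is $\psi=U\xi$, where $U$ is the spin rotation of the moving frame. We have ${\rm d}U\,U^{-1}=-\frac i2\bm\Sigma\cdot{\rm d}\bm\vartheta$, with ${\rm d}\bm\vartheta$ the infinitesimal rotation vector. Thus $i\psi^\dagger{\rm d}\psi=\frac12\av{\bm\Sigma}\cdot{\rm d}\bm\vartheta$. Only the part of ${\rm d}\bm\vartheta$ perpendicular to $\uv n$ contributes, and this part is $\uv n\times{\rm d}\uv n$. At the end of the loop $U$ is multiplied by $(-1)^\nu$, where $\nu=0$ if the loop of frames is contractible in $SO(3)$ and $\nu=1$ if it is not. Therefore
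\begin{equation}\label{loop}
\beta=\pi\nu+\frac12\oint\frac{(N+2m^2)\,\vb b-2(P\cdot b)\,\vb p}{NE-2(P\cdot b)\,b_0}\cdot(\uv n\times{\rm d}\uv n).
\end{equation}
This holds for each of the four levels and for torsion of any strength. Formulas which express the Berry curvature of a general multi--level system through its eigenvalues are known \cite{gp}; eq.~(\ref{loop}) gives the phase itself for the present system.

If one of the vectors $\vb p$, $\vb b$ stays along $\uv z$, and $\alpha$ is the azimuth of the other, then $\uv n\times{\rm d}\uv n=\uv z\,{\rm d}\alpha$ and $\nu$ is the parity of the winding number. So
\begin{equation}\label{axial}
\beta=\frac12\oint\left(\av{\Sigma_3}-1\right){\rm d}\alpha .
\end{equation}
For fixed $\vb p$ and $b_0=0$, the levels $E_\pm$ of (\ref{rest}) have $N=\pm2KR$, and
\begin{equation}\label{adrest}
\beta_\pm=\frac12\oint\left[\frac{\cos\varphi}{E_\pm}\left(K\pm\frac{\varepsilon^2}{R}\right)-1\right]{\rm d}\alpha .
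\end{equation}
As $K\to0$ the first term in the bracket tends to $\pm\varepsilon\cos\varphi/R=\pm\uv a\cdot\uv z$. The phase then tends to $\mp\frac12$ times the solid angle swept out by the torsion vector in the rest frame of the particle, independently of the coupling constant.

If $\vb b$ precesses uniformly about $\vb p$, with $\alpha=\omega t$ and $\omega>0$, no adiabatic approximation is needed. In the rotating frame \cite{rrs} the Hamiltonian is $H'=H-\omega\Sigma_3/2$, which is (\ref{H}) with $b_3$ replaced by $b_3-\omega/2$. An eigenvector of $H'$ with eigenvalue $E'$ returns after $T=2\pi/\omega$, with $\Phi=-\pi-E'T$ and $\av H=E'+\omega\av{\Sigma_3}/2$. Its exact phase is therefore $\beta=\pi(\av{\Sigma_3}-1)$, with $\av{\Sigma_3}$ given by (\ref{spin}) for $H'$.

Finally, let $\vb b$ run over the sphere of radius $K$, at fixed $\vb p$ and $b_0$. By (\ref{axial}) the Berry curvature is $\frac12\partial_\varphi\av{\Sigma_3}\,{\rm d}\varphi\wedge{\rm d}\alpha$, so the Chern number of a level is
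\begin{equation}\label{chernpole}
C=\tfrac12\left(\av{\Sigma_3}_{\varphi=\pi}-\av{\Sigma_3}_{\varphi=0}\right).
\end{equation}
At the poles $\Sigma_3=h=\pm1$ is conserved, and the levels are $hb_3\pm\varepsilon_h$, with $\varepsilon_h:=\sqrt{m^2+(p-hb_0)^2}$. Put
\[
\delta:=\tfrac12(\varepsilon_+-\varepsilon_-),\qquad K_1:=|\delta|,\qquad K_2:=\tfrac12(\varepsilon_++\varepsilon_-).
\]
The levels are then $K_2+h(b_3+\delta)$ and $-K_2+h(b_3-\delta)$, with $b_3=\pm K$. They are distinct unless $K=K_1$ or $K=K_2$. Order them by decreasing energy. For $K<K_1$ the sequence of values of $h$ is the same at both poles. For $K_1<K<K_2$ it is $(+,-,+,-)$ at $\varphi=0$, and for $K>K_2$ it is $(+,+,-,-)$; in both cases all signs are reversed at $\varphi=\pi$. Hence
\begin{equation}
(C_1,C_2,C_3,C_4)=\begin{cases}(0,0,0,0),&0<K<K_1,\\ (-1,1,-1,1),&K_1<K<K_2,\\ (-1,-1,1,1),&K>K_2.\end{cases}
\end{equation}

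If instead $\vb b=K\uv z$ is fixed and $\vb p$ runs over a sphere, (\ref{chernpole}) still holds. Now $b_3=K$ at both poles, while $\delta$ is replaced by $-\delta$ at $\varphi=\pi$. Since ${\rm sgn}\,\delta=-{\rm sgn}\,b_0$, the Chern numbers are ${\rm sgn}(b_0)\,(1,-1,-1,1)$ for $K<K_1$, and they vanish for $K>K_1$, $K\neq K_2$. Together with (\ref{axial}), this extends the momentum--space results of \cite{klss} to $m>0$. The crossings at $K=K_2$ are the known Fermi points of the massive axial model \cite{kv}.

\section{Order of magnitude}\label{size}
We use the estimates collected in \cite{as}, for a number density $\rho$ of polarized fermions. In ECD theory $K({\rm eV})\sim10^{-69}\rho\,({\rm cm}^{-3})$, and in models where torsion couples with the strength of the weak interaction $K({\rm eV})\sim10^{-38}\rho\,({\rm cm}^{-3})$. For fully polarized matter of nuclear density, $\rho\sim10^{38}\,{\rm cm}^{-3}$, these give $K\sim10^{-31}$ eV and $K\sim1$ eV.

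For a 1 MeV neutrino at a generic angle, the phase (\ref{weak}) per cycle is then of order $10^{-74}$ and $10^{-12}$, respectively. For a slow massive particle, the slab phase (\ref{inplane}) exceeds $\pi K^2/2E^2$ by the large factor $(E/q)^4$. The adiabatic phase (\ref{adrest}) can be of order one for any coupling. However, the loop must last much longer than the inverse of the level splitting, and so much longer than $1/K$, which is about $10^{16}$ s and $10^{-15}$ s in the two cases. Thus the Berry phase exists far more generally than was concluded in \cite{as}, although with the minimal ECD coupling it remains beyond experimental reach.

\appendix
\section{Torsion in Einstein--Cartan--Dirac theory}\label{ecd}
In ECD theory the connection is compatible with the metric but is not symmetric. The field equation for the torsion is algebraic. For Dirac matter it makes the torsion totally antisymmetric, with a dual pseudo--vector $S^\mu$ proportional to Newton's constant times $\sum_j\bar\psi_j\gamma^\mu\gamma_5\psi_j$ \cite{hehl,shapiro}. In the normalization of \cite{as}, a test fermion has the interaction Hamiltonian $\frac18\gamma_5\gamma^0\gamma^\mu S_\mu$. Since $\gamma^0\gamma^i=\gamma_5\Sigma_i$, this is $H_1$ of (\ref{H}) with $b^\mu=-S^\mu/8$. None of our derivations depends on this normalization.

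All three causal types of $b^\mu$ can occur. A polarized medium at rest gives $b_0=0$. If the medium moves with a velocity component along its polarization, $b^\mu$ is spacelike with $b_0\neq0$. An isotropic gas with a helicity imbalance gives a timelike $b^\mu$, and a beam of massless fermions of one helicity gives a null one.

\section{Countability of the resonances}\label{count}
Both $H$ in (\ref{HXY}) and $G$ in (\ref{G}) have the form $xX+B$, with $x=p$ or $x=E$, and with $B$ independent of $x$. Let $\lambda_1,\dots,\lambda_4$ be the eigenvalues of this matrix, counted with algebraic multiplicity. If three distinct eigenvalues have commensurate differences, then $\lambda_i-\lambda_j=r(\lambda_i-\lambda_k)$ for a rational $r\neq0,1$. So $x$ is a zero of
\[
F_r(x):=\prod_{(i,j,k)}\left[\lambda_i-\lambda_j-r(\lambda_i-\lambda_k)\right],
\]
where the product runs over the 24 ordered triples of distinct indices.

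This product is symmetric in the eigenvalues. It is therefore a polynomial in the coefficients of the characteristic polynomial, and hence in $x$. As $x\to\infty$, $x^{-24}F_r(x)$ tends to the same product for the eigenvalues $1,1,-1,-1$ of $X$. Every triple of these contains both signs, so every factor is $\pm2$, $\pm2r$ or $\pm2(1-r)$, and none is zero. Thus $F_r$ has degree 24, and at most 24 zeros. Taking the union over all rational $r\neq0,1$, we see that the resonant values of $x$ form a countable set.

\begin{thebibliography}{99}
\bibitem{hehl} F. W. Hehl, P. von der Heyde, G. D. Kerlick and J. M. Nester, Rev. Mod. Phys. {\bf 48} (1976) 393.
\bibitem{shapiro} I. L. Shapiro, Phys. Rep. {\bf 357} (2002) 113.
\bibitem{berry} M. V. Berry, Proc. R. Soc. Lond. A {\bf 392} (1984) 45.
\bibitem{aa} Y. Aharonov and J. Anandan, Phys. Rev. Lett. {\bf 58} (1987) 1593.
\bibitem{cls} S. Capozziello, G. Lambiase and C. Stornaiolo, Europhys. Lett. {\bf 48} (1999) 482.
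\bibitem{cl} S. Capozziello and G. Lambiase, Europhys. Lett. {\bf 52} (2000) 15.
\bibitem{as} M. Alimohammadi and A. Shariati, Eur. Phys. J. C {\bf 21} (2001) 193, arXiv:gr-qc/0009067.
\bibitem{as2} M. Alimohammadi and A. Shariati, arXiv:gr-qc/9911061.
\bibitem{bfn} K. Bakke, C. Furtado and J. R. Nascimento, Eur. Phys. J. C {\bf 60} (2009) 501, arXiv:0809.3428.
\bibitem{ck} D. Colladay and V. A. Kosteleck\'y, Phys. Rev. D {\bf 55} (1997) 6760; V. A. Kosteleck\'y and R. Lehnert, Phys. Rev. D {\bf 63} (2001) 065008.
\bibitem{stud} A. I. Studenikin, Phys. At. Nucl. {\bf 67} (2004) 993; arXiv:1610.06563.
\bibitem{alm} E. V. Arbuzova, A. E. Lobanov and E. M. Murchikova, Phys. Rev. D {\bf 81} (2010) 045001, arXiv:0903.3358.
\bibitem{serao} R. Serao, G. De Maria, S. Monda, A. Quaranta and A. Capolupo, arXiv:2606.25720.
\bibitem{klss} V. A. Kosteleck\'y, R. Lehnert, M. Schreck and B. Seradjeh, arXiv:2512.01156.
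\bibitem{fw} L. L. Foldy and S. A. Wouthuysen, Phys. Rev. {\bf 78} (1950) 29.
\bibitem{sb} J. Samuel and R. Bhandari, Phys. Rev. Lett. {\bf 60} (1988) 2339; N. Mukunda and R. Simon, Ann. Phys. (N.Y.) {\bf 228} (1993) 205.
\bibitem{gw} J. C. Garrison and E. M. Wright, Phys. Lett. A {\bf 128} (1988) 177.
\bibitem{ast} J. Anandan and L. Stodolsky, Phys. Rev. D {\bf 35} (1987) 2597.
\bibitem{gp} A. Graf and F. Pi\'echon, Phys. Rev. B {\bf 104} (2021) 085114.
\bibitem{rrs} I. I. Rabi, N. F. Ramsey and J. Schwinger, Rev. Mod. Phys. {\bf 26} (1954) 167.
\bibitem{kv} F. R. Klinkhamer and G. E. Volovik, Int. J. Mod. Phys. A {\bf 20} (2005) 2795.
\end{thebibliography}

\end{document}
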